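\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Primitive vectors and the cellularity of tilting categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andersen's theorem that the tilting modules for a reductive algebraic group $G$ form a strictly object-adapted cellular category. It rests on one observation: a homomorphism is determined by its matrix entries at pairs of primitive vectors. This yields both the cellular basis and the anti-involution, and it makes the hypothesis $p>2$ unnecessary. The argument also applies to category $\cO$ and to the group schemes $G_rT$.
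\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $\T(G)$ be its category of tilting modules. Andersen showed in \cite{A}, Theorem 2.6, that for $p>2$ this is a strictly object-adapted cellular category in the sense of Elias and Lauda \cite{EL}. Here we give a simpler proof, valid for every $p$.

The proof in \cite{A} has two ingredients. The first is the basis theorem of Andersen, Stroppel and Tubbenhauer, \cite{AST}, Theorem 3.1, which is quoted there. Its proof constructs one basis by induction along a $\nabla$-filtration, and then uses a filtration of the $\Hom$-spaces by weights to show that the choices made do not matter. The second ingredient is a symmetric self-duality of each tilting module. This is obtained by adding a form to its transpose, a step which fails for $p=2$; see \cite{A}, Remarks 2.3 and 2.5. Brundan and Stroppel (\cite{BS}, Theorem 5.10) and Bellamy and Thiel \cite{BT} have proved versions for abstract highest weight categories. In \cite{BT} the argument of \cite{AST} is carried out with a categorical filtration, and the duality is required to fix the indecomposable tilting objects in a suitable sense.

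We obtain both ingredients from a single linear map. Write a homomorphism from the dual of $P$ to $Q$ as a matrix, and discard all entries except those whose row and column are both indexed by primitive vectors. The resulting map $\kappa$ is injective, because a non-zero entry of maximal weight is never discarded. It takes the proposed basis to a unitriangular family, so that the basis theorem holds and $\kappa$ is bijective. Finally, $\kappa$ commutes with transposition, so we get a symmetric self-duality simply by prescribing symmetric entries. We need no induction to build the basis, no formula for the dimension of $\Hom$-spaces, and no division by $2$.

The basis itself, and the idea of testing its elements on weight spaces, are due to \cite{AST}. Closely related data appear in \cite{RW} as sections of the $\nabla$-flag. The passage from symmetric self-dualities to an anti-involution, and the normalization of the lifts, are as in \cite{A}. Symmetric contravariant forms on quantum tilting modules over local rings have been constructed by a quite different method by Fiebig \cite{F}. What we believe to be new is the use of $\kappa$. Unlike \cite{BS} and \cite{BT}, we do rely on weight spaces.

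Section 2 contains the complete proof for $G$, starting from four textbook facts. In Sections 3 and 4 we note that it carries over to category $\cO$ and to $G_rT$.

\section{Reductive groups and their tilting modules}

\subsection{Basic notation}
Our general reference is \cite{RAG}. Modules in this section are finite dimensional. Fix a maximal torus $T\subset G$ with character group $X$, and a system of positive roots. These give the order $\leq$ on $X$, the set $X^+$ of dominant weights, and the subgroup $U^+$ generated by the positive root subgroups. We call a non-zero weight vector \emph{primitive} if $U^+$ fixes it.

Let $DM$ be the contravariant dual of a module $M$. This is the linear dual, on which $G$ acts through the involutive antiautomorphism of \cite{RAG}, II.1.16. We have $(DM)_\lambda=(M_\lambda)^*$ and $DDM=M$. A homomorphism $\varphi:M\to N$ has a transpose $\varphi^t:DN\to DM$, and $\varphi^{tt}=\varphi$.

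\subsection{Tilting modules for $G$}\label{facts}
For $\lambda\in X^+$ let $\Delta(\lambda)$ be the Weyl module, $v_\lambda$ a highest weight vector in it, and $\nabla(\lambda)=D\Delta(\lambda)$. A module is tilting if it has both a $\Delta$-filtration and a $\nabla$-filtration. We use the following facts.

\begin{enumerate}
\item[(F1)] If $\lambda$ is maximal among the weights of $M$, then $U^+$ fixes $M_\lambda$ pointwise (\cite{RAG}, II.1.19).
\item[(F2)] Primitive vectors have dominant weights. For $\lambda\in X^+$, evaluation at $v_\lambda$ identifies $\Hom_G(\Delta(\lambda),M)$ with $(M^{U^+})_\lambda$ (\cite{RAG}, II.2.6 and II.2.13).
\item[(F3)] $\Ext^1_G(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu\in X^+$ (\cite{RAG}, II.4.13).
\item[(F4)] For $\lambda\in X^+$ there is an indecomposable tilting module $T(\lambda)\supset\Delta(\lambda)$ such that $T(\lambda)/\Delta(\lambda)$ has a $\Delta$-filtration. Its weights are $\leq\lambda$, we have $T(\lambda)_\lambda=kv_\lambda$, and $DT(\lambda)\simeq T(\lambda)$. Every tilting module is isomorphic to a finite direct sum of such modules (\cite{Ri}, \cite{Do}; see \cite{RAG}, II.E.1--6).
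\end{enumerate}

Suppose that $Q$ has a $\nabla$-filtration and that $u\in Q$ is primitive of weight $\lambda$. By (F2), $v_\lambda\mapsto u$ defines a homomorphism $\Delta(\lambda)\to Q$. It extends to $T(\lambda)$, since $\Ext^1_G(T(\lambda)/\Delta(\lambda),Q)=0$ by (F3) and (F4). So we may choose a homomorphism
\begin{equation}\label{lift}
g_u:T(\lambda)\to Q\quad\text{with}\quad g_u(v_\lambda)=u.
\end{equation}
For $Q=T(\lambda)$ and $u=v_\lambda$ we take the identity. By (F4) we may also choose an isomorphism
\begin{equation}\label{e}
e_\lambda:DT(\lambda)\to T(\lambda)\quad\text{with}\quad e_\lambda(v_\lambda^*)=v_\lambda,
\end{equation}
where $v_\lambda^*\in (DT(\lambda))_\lambda$ takes the value $1$ on $v_\lambda$.

\subsection{Homomorphisms and primitive vectors}
For each module $Q$ with a $\nabla$-filtration choose a basis $\B(Q)$ of weight vectors which contains a basis of $Q^{U^+}$. Let $K(Q,\lambda)$ be the set of primitive vectors of weight $\lambda$ in $\B(Q)$. By (F1) we can arrange that $K(T(\lambda),\lambda)=\{v_\lambda\}$.

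Let $P$ and $Q$ have $\nabla$-filtrations, and let $\{w^*\mid w\in\B(P)\}$ be the basis of $DP$ dual to $\B(P)$. The entries of a homomorphism $\varphi:DP\to Q$ are defined by
$$\varphi(w^*)=\sum_{u\in\B(Q)}\varphi_{uw}\,u .$$
If $\varphi_{uw}\neq0$, then $u$ and $w$ have the same weight, which we call the weight of the entry. The transpose $\varphi^t:DQ\to P$ has entries $(\varphi^t)_{wu}=\varphi_{uw}$.

\begin{lem}\label{key}
If $\varphi_{uw}$ has maximal weight among the non-zero entries of $\varphi$, then $u$ and $w$ are primitive.
\end{lem}

\begin{proof}
The weights of the submodule $\im\varphi$ are the weights of the non-zero entries. Hence $\varphi(w^*)$ is a vector of maximal weight in $\im\varphi$, and by (F1) it lies in $Q^{U^+}$. It is therefore a combination of primitive members of $\B(Q)$, and $u$ occurs in it. So $u$ is primitive. The same argument for $\varphi^t$ shows that $w$ is primitive.
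\end{proof}

Now put $I=\bigsqcup_{\lambda\in X^+}K(Q,\lambda)\times K(P,\lambda)$, and define
$$\kappa:\Hom_G(DP,Q)\to k^I,\qquad \kappa(\varphi)=(\varphi_{uw})_{(u,w)\in I}.$$
For $(u,w)\in I$ of weight $\lambda$ let $\varepsilon_{uw}\in k^I$ be the corresponding unit vector, and set
$$c_{uw}=g_u\circ e_\lambda\circ g_w^t\in\Hom_G(DP,Q).$$

\begin{prop}\label{basis}
The map $\kappa$ is bijective. For any choices in (\ref{lift}) and (\ref{e}), the $c_{uw}$ with $(u,w)\in I$ form a basis of $\Hom_G(DP,Q)$.
\end{prop}

\begin{proof}
Lemma \ref{key} shows that $\kappa$ is injective. Let $(u,w)\in I$ have weight $\lambda$. As $c_{uw}$ factors through $T(\lambda)$, its non-zero entries have weights $\leq\lambda$. If $x\in\B(P)$ has weight $\lambda$, then $g_w^t(x^*)=x^*(g_w(v_\lambda))\,v_\lambda^*=\delta_{xw}v_\lambda^*$, and so $c_{uw}(x^*)=\delta_{xw}u$. Thus
\begin{equation}\label{tri}
\kappa(c_{uw})=\varepsilon_{uw}+(\text{a combination of unit vectors of weights}<\lambda).
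\end{equation}
Since $I$ is finite, this unitriangular family is a basis of $k^I$. Both claims follow.
\end{proof}

\begin{cor}\label{sym}
For every tilting module $Q$ there is an isomorphism $e_Q:DQ\to Q$ with $e_Q^t=e_Q$. For $Q=T(\lambda)$ there is one with $e_Q(v_\lambda^*)=v_\lambda$.
\end{cor}

\begin{proof}
Take $P=Q=T(\lambda)$ and put $e=\kappa^{-1}(\varepsilon_{v_\lambda v_\lambda})$. Then $\kappa(e^t)=\kappa(e)$, whence $e^t=e$. We have $e(v_\lambda^*)=v_\lambda$, so the endomorphism $e\circ e_\lambda^{-1}$ of the indecomposable module $T(\lambda)$ fixes $v_\lambda$. It is thus not nilpotent, and by Fitting's lemma it is invertible. Hence $e_{T(\lambda)}=e$ will do.

For general $Q$ choose an isomorphism $\theta:\bigoplus_iT(\lambda_i)\to Q$ and put $e_Q=\theta\circ\big(\bigoplus_ie_{T(\lambda_i)}\big)\circ\theta^t$.
\end{proof}

\begin{example}
Let $G=SL_2$ and $p=2$, and let $V$ be the natural module with its usual basis $x,y$. Then $T(2)=V\otimes V$ has the basis $x\otimes x$, $x\otimes y+y\otimes x$, $x\otimes y$, $y\otimes y$, whose first two members are primitive. The homomorphisms $DT(2)\to T(2)$ are the matrices
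$$\begin{pmatrix}a&0&0&0\\0&b&a&0\\0&a&0&0\\0&0&0&a\end{pmatrix},\qquad a,b\in k.$$
The map $\kappa$ reads off $(a,b)$, and $e_{T(2)}$ corresponds to $(1,0)$.
\end{example}

\subsection{Cellularity of $\T(G)$}
We recall \cite{EL}, Definition 2.4, identifying the two index sets which are there given in bijection. The data of a \emph{strictly object-adapted cellular category} (SOACC) are:
\begin{itemize}
\item a $k$-linear category;
\item a partially ordered set $\Lambda$ of objects, satisfying the descending chain condition;
\item for each object $Q$ and each $\lambda\in\Lambda$ a finite set $K(Q,\lambda)$, with morphisms $g_u:\lambda\to Q$ and $f_u:Q\to\lambda$ for $u\in K(Q,\lambda)$.
\end{itemize}
For $u\in K(Q,\lambda)$ and $w\in K(P,\lambda)$ the composite $g_uf_w$ is said to lie in the cell $\lambda$. The axioms are the following.
\begin{enumerate}
\item The composites $g_uf_w$, taken over all cells, form a basis of $\Hom(P,Q)$.
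\item There is a $k$-linear contravariant involution $\dagger$, fixing all objects, with $g_u^\dagger=f_u$.
\item For $\psi:Q\to Q'$ and $u\in K(Q,\lambda)$, the morphism $\psi g_u$ is a linear combination of the $g_{u'}$ with $u'\in K(Q',\lambda)$, modulo basis elements in cells $\mu<\lambda$.
\item The set $K(\lambda,\lambda)$ has one element, and both morphisms attached to it are the identity.
\end{enumerate}

\begin{thm}\label{main}
For every $p$ the category $\T(G)$ is an SOACC.
\end{thm}

\begin{proof}
Let $\Lambda=\{T(\lambda)\mid\lambda\in X^+\}$, ordered as $X^+$. The descending chain condition holds, because only finitely many dominant weights lie below a given one. Take $K(Q,\lambda)$ and $g_u$ as above. Fix isomorphisms $e_Q$ as in Corollary \ref{sym}, and use $e_\lambda=e_{T(\lambda)}$ in (\ref{e}). For $\psi:P\to Q$ define
$$\psi^\dagger=e_P\circ\psi^t\circ e_Q^{-1}:Q\to P,$$
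and set $f_u=g_u^\dagger$.

Clearly $\dagger$ is a $k$-linear contravariant functor. Since $e_P$ and $e_Q$ are their own transposes,
$$\psi^{\dagger\dagger}=e_Q\,(e_Q^{-1}\,\psi\, e_P)\,e_P^{-1}=\psi .$$
This is (2). Next, $g_uf_w=c_{uw}\circ e_P^{-1}$, so (1) is Proposition \ref{basis}. Axiom (4) holds by our choice $g_{v_\lambda}=\id$.

For (3), expand $\psi g_u\in\Hom_G(T(\lambda),Q')$ in the basis (1). Only cells $\mu\leq\lambda$ occur, since $K(T(\lambda),\mu)$ is empty otherwise. By (4), the basis elements in the cell $\lambda$ are the $g_{u'}$ with $u'\in K(Q',\lambda)$.
\end{proof}

\begin{rem}\label{ideal}
\begin{enumerate}
\item By (F2), choosing $K(Q,\lambda)$ and the $g_u$ amounts to choosing a basis of $\Hom_G(\Delta(\lambda),Q)$ and lifts of its members to $T(\lambda)$. So our cell datum is that of \cite{A}, with the same freedom of choice. The second claim in Proposition \ref{basis} is the modular form of \cite{AST}, Theorem 3.1.
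\item If $\mu$ is maximal among the cells occurring in a morphism $\psi$, then (\ref{tri}) shows that $\mu$ is a weight of $\im\psi$. Hence the cells $<\lambda$ span exactly the morphisms whose images have only weights $<\lambda$, and these form a two-sided ideal. Composing axiom (3) with $f_w$ now shows that $\T(G)$ is cellular in the sense of \cite{W}. In particular $\End_G(Q)$ is a cellular algebra \cite{GL} for every tilting module $Q$, also when $p=2$.
\end{enumerate}
\end{rem}

\subsection{Generators}
We also recover \cite{A}, Theorem 2.8, without restriction on $p$.

\begin{cor}\label{gen}
The modules $T(\lambda)$ and the morphisms $g_u$, where $u\in K(T(\mu),\lambda)$ and $\lambda\leq\mu$ are dominant, generate $\T(G)$ as an additive $k$-linear category with duality.
\end{cor}

\begin{proof}
By (F4) every morphism is a matrix of morphisms $T(\nu)\to T(\mu)$. By axiom (1) each of these is a linear combination of composites $g_ug_w^\dagger$ of the stated kind.
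\end{proof}

\section{Category $\cO$}

Let $\T(0)$ be the category of tilting modules in the principal block of category $\cO$ for a complex semisimple Lie algebra with Weyl group $W$. Here $\Delta(\lambda)$ is a Verma module, $D$ is the duality of $\cO$, and a weight vector is primitive if $\mathfrak n^+$ annihilates it.

\begin{thm}
The category $\T(0)$ is an SOACC with poset $W\cdot0$, and the analogue of Corollary \ref{gen} holds for it.
\end{thm}

\begin{proof}
Facts (F1)--(F4) hold with $W\cdot 0$ in place of $X^+$; see \cite{Hu}, 1.3, 1.13, 3.2, 3.3 and 11.2. The modules are now infinite dimensional, but their weight spaces are finite dimensional, so dual bases and transposes make sense. Every non-empty set of weights of a module has a maximal element, as is needed for the injectivity of $\kappa$. The set $I$ is finite because $W$ is, and Fitting's lemma applies because all modules have finite length. The proofs in Section 2 therefore go through unchanged.
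\end{proof}

\section{Frobenius kernels}

Let $r\geq1$, and let $G_r$ and $U_r^+$ be the $r$-th Frobenius kernels of $G$ and $U^+$. We adopt the conventions of \cite{A}, Section 4. The standard $G_rT$-modules $\Delta_r(\lambda)$, $\lambda\in X$, are the modules $\widehat Z_r(\lambda)$ of \cite{RAG}, II.9. The tilting modules are precisely the finite dimensional projective $G_rT$-modules, and we write $\cP_r$ for their category. The next result extends \cite{A}, Theorem 5.1 and Remark 5.2, to all $p$.

\begin{thm}
The category $\cP_r$, with poset $(X,\leq)$, satisfies the SOACC axioms (1)--(4). It is thus a cellular category, provided that no chain condition is imposed on the poset.
\end{thm}

\begin{proof}
Replace $G$, $U^+$ and $X^+$ by $G_rT$, $U_r^+$ and $X$. Then (F1) holds for weight reasons, (F2) holds because $\Delta_r(\lambda)$ is coinduced (\cite{RAG}, II.9.1), and (F3) is contained in \cite{RAG}, II.9.9. For (F4) see \cite{RAG}, II.11.2--6: the indecomposable projective modules are self-dual, have $\Delta_r$-filtrations, and are parametrized by their highest weights, which have multiplicity one and run through $X$. As usual, such a filtration can be arranged to begin with the factor of highest weight. Neither the verification of (1)--(4) in Section 2 nor Remark \ref{ideal}(2) used a chain condition, so both apply.
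\end{proof}

\end{document}
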